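\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Primes dividing few character degrees]{Nonsolvable groups in which every prime divides few character degrees}
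\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C15; Secondary 20C30, 20C33, 05C25}
\keywords{character degree; common-divisor graph; nonsolvable group; primitive prime divisor}

\begin{abstract}
Let $G$ be a finite nonsolvable group, and suppose that no prime divides more than $k$ of the distinct irreducible character degrees of $G$. We prove that $G$ has at most $Ck$ character degrees, where $C$ is an absolute constant. The bound is $4k$ if $G$ has a composition factor $\PSL_2(q)$, and this is sharp. It is $3k$ if $G$ has any other nonabelian composition factor of sufficiently large order.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\Irr(G)$ for its set of irreducible complex characters and $\cd(G)$ for the set of their degrees. Put
\[
\kappa(G)=\max_{p\ \mathrm{prime}}\ |\{d\in\cd(G) : p\mid d\}|.
\]
Following Benjamin \cite{Benjamin}, one says that $G$ has \emph{property $P_k$} if any $k$ distinct members of $\cd(G)$ are setwise coprime, that is, if $\kappa(G)<k$. The \emph{common-divisor graph} $\Gamma(G)$ has vertex set $\cd(G)-\{1\}$, two degrees being adjacent when they are not coprime. The degrees divisible by a given prime form a clique in this graph.

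We consider the following problem: How many character degrees can a nonsolvable group with property $P_k$ have? The question was first studied for solvable groups. Benjamin \cite{Benjamin} bounded $|\cd(G)|$ by a quadratic function of $\kappa(G)$. McVey \cite{McVey} proposed the bound $3\kappa(G)$ for nonabelian solvable groups and established it when $\kappa(G)\le4$. For nonsolvable groups, Lewis and White \cite{LW} proved that $|\cd(G)|\le6$ if $\kappa(G)\le2$. Ghaffarzadeh, Ghasemi, Lewis and Tong-Viet \cite{GGLT} then proved that $|\cd(G)|\le8$ if $\kappa(G)\le3$. We know of no published bound for nonsolvable groups that covers all values of $\kappa(G)$. Our main result gives one of the best possible order.

\begin{theoremA}
There is an absolute constant $C$ such that $|\cd(G)|\le C\kappa(G)$ for every finite nonsolvable group $G$.
\end{theoremA}

In other words, every nonsolvable group has a prime that divides a fixed positive proportion of its character degrees. Apart from finitely many simple groups, a single composition factor makes this proportion explicit.

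\begin{theoremB}
There is an integer $n_0$ with the following property. Let $S$ be a nonabelian composition factor of a finite group $G$.
\begin{enumerate}
\item[$(1)$] If $S\cong\PSL_2(q)$ for some $q$, then $|\cd(G)|\le4\kappa(G)$.
\item[$(2)$] If $S$ is not of this form and $|S|>n_0$, then $|\cd(G)|\le3\kappa(G)$.
\end{enumerate}
\end{theoremB}

The groups $\SL_2(2^f)$ attain the bound in (1). We do not compute $n_0$ or $C$. Theorem~A also shows that if $G$ is nonsolvable and $\Gamma(G)$ has clique number $\omega$, then $\Gamma(G)$ has fewer than $C\omega$ vertices. Combined with Benjamin's theorem, it bounds $|\cd(G)|$ in terms of $\kappa(G)$ for all finite groups.

Our approach has parallels in Tong-Viet's paper \cite{TVreg} on regular prime graphs. There, the order of a graph is bounded by splitting its vertices into a few classes of bounded size \cite[Corollary~2.5]{TVreg}. Nonsolvable groups are then handled through an alternative from \cite[Lemma~4.2]{TVtri}: a character lying below a simple section either extends, so that Gallagher's theorem produces new degrees, or it picks up primes from that section. We apply similar steps to the degrees instead of the primes. For a composition factor of Lie type, three primes account for every character that picks up a prime. The pairs of tori behind this choice go back to Malle, Saxl and Weigel \cite{MSW}, and Moret\'o and Tiep \cite{MT} used similar primes to study the prime graph.

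Alternating groups need a different argument. Here the primes would have to meet every binomial coefficient $\binom nj$ with $0<j<n$, and we do not know whether a bounded number of primes can always do so (compare \cite{SW}). Instead, we show that a degree missing many large primes can be modified in so many ways that such degrees must be rare. The count resembles list decoding in coding theory.

Section~\ref{sec2} contains the Clifford theory and the basic counting lemma. Groups of Lie type are treated in Section~\ref{sec3}. Section~\ref{sec4} treats alternating groups and ends with the proofs of Theorems~A and~B. Section~\ref{sec5} gives examples and a conjecture.

Throughout, groups and graphs are finite, and our notation for characters follows \cite{Isaacs}. In particular, $I_G(\varphi)$ is the inertia group of a character $\varphi$ of a normal subgroup, and $\Irr(G|\varphi)$ is the set of irreducible characters lying over $\varphi$. The set of prime divisors of $|G|$ is $\pi(G)$. We use the classification of finite simple groups.

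\section{Character degrees over a chief factor}\label{sec2}

We start with three known facts. The first follows from greedy colouring.

\begin{lemma}\label{graph}
If every vertex of a graph has degree less than $\delta$, and every independent set has at most $\alpha$ elements, then the graph has at most $\alpha\delta$ vertices.
\end{lemma}

\begin{lemma}[{\cite[Theorem~6.16]{Isaacs}}]\label{product}
Let $L\unlhd T$, and let $\mu,\theta\in\Irr(L)$ be $T$-invariant with $\mu\theta$ irreducible. If $\tau\in\Irr(T)$ extends $\theta$, then $\zeta\mapsto\zeta\tau$ is a bijection from $\Irr(T|\mu)$ onto $\Irr(T|\mu\theta)$.
\end{lemma}

\begin{lemma}\label{extension}
Let $S$ be a nonabelian simple group.
\begin{enumerate}
\item[$(1)$] Some nonprincipal $\alpha\in\Irr(S)$ extends to $\Aut(S)$.
\item[$(2)$] Suppose that $\alpha\in\Irr(S)$ extends to $\Aut(S)$, and that $L\unlhd T$ is a direct product of copies of $S$. Then $\alpha\times\cdots\times\alpha\in\Irr(L)$ extends to a character of $T$ with $\mathrm{C}_T(L)$ in its kernel.
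\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma~4.2]{Moreto}. For (2), the character extends to the wreath product $\Aut(L)$ by \cite[Lemma~1.3]{Mattarei}, and we pull this extension back to $T$.
\end{proof}

For a nonabelian simple group $S$, let $\LL(S)$ consist of the indices of the proper subgroups of $S$ and the degrees of the nonprincipal irreducible characters of the Schur cover of $S$. The next lemma is the form of Tong-Viet's alternative that we need.

\begin{lemma}\label{alternative}
Let $S$ be a nonabelian composition factor of $G$, and suppose that $\alpha\in\Irr(S)$ extends to $\Aut(S)$. Then there is an integer $m\ge1$ such that, for each $d\in\cd(G)$, either $d$ is divisible by a member of $\LL(S)$ or $d\,\alpha(1)^m\in\cd(G)$.
\end{lemma}

\begin{proof}
Choose a chief factor $M/K=S_1\times\cdots\times S_m$ of $G$ with $S_i\cong S$. Let $\chi\in\Irr(G)$ have degree $d$. Let $\mu$ be an irreducible constituent of $\chi_M$, and let $\varphi$ be one of $\mu_K$. Then $\mu(1)$ divides $d$.

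Suppose that $I=I_M(\varphi)$ is proper in $M$. Then some $S_i$ is not contained in $I/K$. The index $|S_i:S_i\cap(I/K)|$ belongs to $\LL(S)$ and divides $|M:I|$, which divides $\mu(1)$.

Now let $\varphi$ be $M$-invariant. Then $\mu(1)/\varphi(1)$ is the degree of an irreducible projective representation of $M/K$. The Schur cover of $M/K$ is the direct product of those of the $S_i$. So this degree is divisible by a member of $\LL(S)$ unless it equals $1$.

We may therefore assume that $\mu_K=\varphi$. Since $M/K$ is perfect, $\mu$ is the only extension of $\varphi$ to $M$. Hence $\mu$ is invariant in $T=I_G(\varphi)$, and $\chi=\psi^G$ for some $\psi\in\Irr(T|\mu)$. By Lemma~\ref{extension}, the character $\theta=\alpha\times\cdots\times\alpha$ of $M/K$ has an extension $\tau\in\Irr(G/K)$. By Gallagher's theorem $\mu\theta$ is irreducible, so $\psi\tau_T$ is irreducible by Lemma~\ref{product}. As it lies over $\varphi$, the character $\chi\tau=(\psi\tau_T)^G$ is irreducible. Its degree is $d\,\alpha(1)^m$.
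\end{proof}

We say that a set $\pi$ of primes \emph{meets} $\LL(S)$ if each member of $\LL(S)$ is divisible by a prime in $\pi$.

\begin{lemma}\label{count}
Let $S$ be a nonabelian composition factor of $G$, and let $\pi$ be a finite set of primes that meets $\LL(S)$.
\begin{enumerate}
\item[$(1)$] We have $|\cd(G)|\le(|\pi|+1)\kappa(G)$.
\item[$(2)$] If some $\alpha\in\Irr(S)$ extends to $\Aut(S)$ and has degree divisible by two distinct primes in $\pi$, then $|\cd(G)|\le|\pi|\kappa(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\in\cd(G)$, let $w(d)$ be the number of primes in $\pi$ that divide $d$. Then $\sum_d w(d)\le|\pi|\kappa(G)$. Let $D_0$ be the set of degrees with $w(d)=0$. If $\alpha$ extends to $\Aut(S)$, then $d\mapsto d\,\alpha(1)^m$ is an injection from $D_0$ into $\cd(G)$ by Lemma~\ref{alternative}.

For (1), take $\alpha$ nonprincipal. All the images are divisible by a fixed prime divisor of $\alpha(1)$, so $|D_0|\le\kappa(G)$. At most $|\pi|\kappa(G)$ degrees lie outside $D_0$.

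In (2), at least $|D_0|$ degrees have $w(d)\ge2$, and exactly $|D_0|$ have $w(d)=0$. Thus $\sum_d w(d)\ge|\cd(G)|$.
\end{proof}

The Schur cover of $S$ has the same prime divisors as $S$, so $\pi(S)$ meets $\LL(S)$.

\begin{corollary}\label{small}
If $S$ is a nonabelian composition factor of $G$, then $|\cd(G)|\le(|\pi(S)|+1)\kappa(G)$.
\end{corollary}

\section{Composition factors of Lie type}\label{sec3}

We deal with the two-dimensional linear groups first.

\begin{proposition}\label{psl2}
If $G$ has a composition factor $S\cong\PSL_2(q)$ with $q\ge4$, then $|\cd(G)|\le4\kappa(G)$.
\end{proposition}

\begin{proof}
For $q\in\{4,5,9\}$ we have $|\pi(S)|=3$, and Corollary~\ref{small} applies. Otherwise the Schur cover is $\SL_2(q)$. Its nonprincipal degrees are among $q$, $q\pm1$ and, for odd $q$, $(q\pm1)/2$. Let $p$ be the characteristic. A proper subgroup of $S$ of index prime to $p$ lies in a Borel subgroup, so its index is a multiple of $q+1$. Choose a prime divisor of each of the two numbers $(q\pm1)/\gcd(2,q-1)$. Together with $p$, these primes meet $\LL(S)$. Now apply Lemma~\ref{count}(1).
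\end{proof}

Write $\Phi_d$ for the value at $q$ of the $d$th cyclotomic polynomial. Write $z_d$ for a prime modulo which $q$ has order $d$. By Zsigmondy's theorem, $z_d$ exists for $d\ge3$ unless $(q,d)=(2,6)$. We use $\eps=1$ for linear groups and $\eps=-1$ for unitary groups, and we let $y_j$ be a prime modulo which $\eps q$ has order $j$. For $j\ge3$, this is a prime $z_d$ with $d\in\{j,2j,j/2\}$ and $d\ge3$.

Table~\ref{tab} attaches two primes $\ell_1,\ell_2$ and a character degree $\alpha(1)$ to each remaining family. It is read with the following conventions.
\begin{itemize}
\item For $\PSL_3^\eps(q)$, the prime $\ell_2$ is any prime divisor of $q+\eps$. For $\PSp_4(q)$, it is any prime divisor of $q+1$.
\item For $\mathrm{P}\Omega^+_{2n}(q)$, the number $e$ is the odd member of $\{n-1,n\}$.
\item In the last three rows, $q$ is an odd power of $p$, and $\ell_2$ is any prime divisor of $q-1$. The prime $\ell_1$ is any prime divisor of the order of a maximal torus $T^+$. These orders are $q+\sqrt{2q}+1$, $q+\sqrt{3q}+1$ and $q^2+q+1+\sqrt{2q}\,(q+1)$, respectively.
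\end{itemize}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{l|c|c|l}
S&\ell_1&\ell_2&\alpha(1)\\ \hline
\PSL^\eps_n(q),\ n\ge3&y_n&y_{n-1}&q(q^{n-1}-\eps^{n-1})/(q-\eps)\\
\PSp_{2n}(q),\ n\ge2&z_{2n}&z_n&\frac12q(q^n-1)(q^{n-1}+1)/(q-1)\\
\Omega_{2n+1}(q),\ n\ge3,\ q\text{ odd}&z_{2n}&z_{2n-2}&\frac12q(q^n-1)(q^{n-1}+1)/(q-1)\\
\mathrm{P}\Omega^-_{2n}(q),\ n\ge4&z_{2n}&z_{2n-2}&q^2(q^{2n-2}-1)/(q^2-1)\\
\mathrm{P}\Omega^+_{2n}(q),\ n\ge5&z_{2n-2}&z_e&q^2(q^{2n-2}-1)/(q^2-1)\\
\mathrm{P}\Omega^+_{8}(q)&z_6&z_3&\frac12q^3\Phi_2^4\Phi_6\\
\mathrm{G}_2(q)&z_6&z_3&\frac16q\Phi_2^2\Phi_3\\
{}^3\mathrm{D}_4(q)&z_{12}&z_3&q\Phi_{12}\\
\mathrm{F}_4(q)&z_{12}&z_8&\frac12q\Phi_2^2\Phi_6^2\Phi_8\\
\mathrm{E}_6(q)&z_9&z_8&q\Phi_8\Phi_9\\
{}^2\mathrm{E}_6(q)&z_{18}&z_8&q\Phi_8\Phi_{18}\\
\mathrm{E}_7(q)&z_{18}&z_{14}&q\Phi_7\Phi_{12}\Phi_{14}\\
\mathrm{E}_8(q)&z_{30}&z_{24}&q\Phi_4^2\Phi_8\Phi_{12}\Phi_{20}\Phi_{24}\\
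{}^2\mathrm{B}_2(q)&&&\sqrt{q/2}\,\Phi_1\\
{}^2\mathrm{G}_2(q)&&&\sqrt{q/3}\,\Phi_1\Phi_2\\
{}^2\mathrm{F}_4(q)&&&\sqrt{q/2}\,\Phi_1\Phi_2^2\Phi_6
\end{array}
\]
\caption{Two primes and a unipotent character degree}\label{tab}
\end{table}

\begin{theorem}\label{lie}
For all but finitely many simple groups $S$ of Lie type other than $\PSL_2(q)$, every group $G$ with a composition factor $S$ satisfies $|\cd(G)|\le3\kappa(G)$.
\end{theorem}

\begin{proof}
We discard the finitely many $S$ of the following kinds: those with an exceptional Schur multiplier, those for which a prime in Table~\ref{tab} does not exist, those of exceptional type with $q\le3$, and $\Sp_{2n}(2)$ with $n\le6$. Let $p$ be the characteristic and put $\pi=\{p,\ell_1,\ell_2\}$. We verify the hypotheses of Lemma~\ref{count}(2).

The Schur cover $H$ of $S$ is the finite group of simply connected type. Let $H^*$ be its dual group, which is of adjoint type.

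\smallskip
{\bf Claim~1.} The index of every proper subgroup of $S$ is divisible by a prime in $\pi$.

By a lemma of Tits \cite[(1.6)]{Seitz}, a proper subgroup of index prime to $p$ lies in a proper parabolic subgroup. The orders of the Levi factors show that no such parabolic subgroup has order divisible by $\ell_1$. The only exception is $\PSL_n^\eps(q)$ with $\eps=-1$ and $n$ even, where the same statement holds for $\ell_2=z_{2n-2}$.

\smallskip
{\bf Claim~2.} If $1\ne s\in H^*$ is semisimple and $C=\mathrm{C}_{H^*}(s)$, then $\ell_1$ or $\ell_2$ divides $|H^*:C|$.

We may assume that $\ell_1$ divides $|C|$. We use the descriptions of semisimple centralizers in \cite{Carter81,FS} for classical groups and in \cite{Deriziotis,DL} for exceptional groups.

(i) Let $S=\PSL^\eps_n(q)$, and write $\GL_a(-x)$ for $\GU_a(x)$. A preimage of $s$ in $\GL_n(\eps q)$ has centralizer $\prod_i\GL_{a_i}((\eps q)^{b_i})$, where $\sum a_ib_i=n$. The image of this group has index $c$ in $C$, for some divisor $c$ of $q-\eps$. As $y_n$ divides $|C|$, there is only one factor $\GL_a((\eps q)^b)$, and $b>1$ because $s\neq1$. Hence
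\[
|H^*:C|_{p'}=\frac1c\prod_{1\le i\le n,\ b\nmid i}(q^i-\eps^i).
\]
Both $i=1$ and $i=n-1$ occur, so this is a multiple of $q^{n-1}-\eps^{n-1}$ and therefore of $\ell_2$.

(ii) Let $S=\PSp_{2n}(q)$, so that $H^*\cong\SO_{2n+1}(q)$. As $z_{2n}$ divides $|C|$, either $C\cong\GU_a(q^b)$ with $ab=n$ and $a$ odd, or $q$ is odd and $C\cong\mathrm{GO}^-_{2n}(q)$. In the first case, each factor $q^{bi}-(-1)^i$ of $|C|$ divides the factor $q^{2bi}-1$ of $|H^*|$. For $i=a$ the quotient is $q^n-1$. In the second case, $|H^*:C|_{p'}=(q^n-1)/2$. In both cases $\ell_2$ divides the index.

(iii) Let $S=\Omega_{2n+1}(q)$ or $\mathrm{P}\Omega^-_{2n}(q)$. Up to a power of $2$, the order of $C$ is $|\GU_a(q^b)|$ with $ab=n$ and $a$ odd, or $n$ is even and it is $|\Sp_n(q^2)|$ or $|\SO_n^-(q^2)|$. If $z_{2n-2}$ divides $q^{bi}-(-1)^i$ with $i\le a$, then $i$ is odd and $bi=n-1$. This forces $b=1$, so $n=a$ is odd and $i=n-1$ is even, a contradiction. For even $n\ge4$, the prime $z_{2n-2}$ divides neither $q^n+1$ nor any $q^{4i}-1$ with $i\le n/2$. Thus $\ell_2\nmid|C|$.

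(iv) Let $S=\mathrm{P}\Omega^+_{2n}(q)$ with $n\ge4$. Up to a power of $2$ and a factor $q\pm1$, the order of $C$ is that of $\GU_a(q^b)$ with $ab\in\{n-1,n\}$, of $\SO^-_{2n-2}(q)$, or of $\SO^-_{n-1}(q^2)$ with $n$ odd. The $p'$-part of each of these orders is a product of terms $q^i+1$ and of terms $q^{2i}-1$ with $i\le n-2$. Since $e$ is odd and $e\ge n-1$, none of these terms is divisible by $\ell_2=z_e$.

(v) Let $S$ be of exceptional type. In the last three rows of the table, $C$ is conjugate to $T^+$, and $q-1$ divides its index. In the other rows, $C$ is either a maximal torus containing an element of order $\ell_1$, or its connected component has one of the following semisimple types:
\[
{}^2\mathrm{A}_2(q)\text{ in }\mathrm{G}_2,\quad
\mathrm{A}_2(q^3)\text{ in }\mathrm{E}_6,\quad
{}^2\mathrm{A}_2(q^3)\text{ in }{}^2\mathrm{E}_6\text{ or }\mathrm{E}_7,\quad
{}^2\mathrm{E}_6(q)\text{ in }\mathrm{E}_7.
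\]
The component group has order at most $3$. None of these centralizers has order divisible by $\ell_2$.

\smallskip
{\bf Claim~3.} The set $\pi$ meets $\LL(S)$.

Let $\chi\in\Irr(H)$ be nonprincipal, lying in the Lusztig series of $s\in H^*$. By the Jordan decomposition of characters \cite[Remark~13.24]{DM}, the degree $\chi(1)$ is divisible by $|H^*:\mathrm{C}_{H^*}(s)|_{p'}$. So Claim~2 applies if $s\ne1$.

If $s=1$, then $\chi$ is unipotent. By \cite[Theorem~6.8]{Malle07}, for the groups we have kept, $p$ divides $\chi(1)$ unless $S=\Sp_{2n}(2)$ and $\chi(1)$ is one of
\[
\tfrac13(2^n\pm1)(2^{n-1}\pm1),\qquad(2^n\pm1)(2^{n-1}\mp1).
\]
Each of these is divisible by $z_{2n}$ or $z_n$. Together with Claim~1, this proves Claim~3.

\smallskip
{\bf Claim~4.} Some $\alpha\in\Irr(S)$ extends to $\Aut(S)$ and has degree divisible by two distinct primes in $\pi$.

If $S=\Sp_{2n}(2)$, take the semisimple character of degree $(2^{2n}-1)/3$. Its degree is divisible by $\ell_1\ell_2$, and $\Aut(S)=S$.

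Otherwise, take a unipotent character $\alpha$ of the degree given in Table~\ref{tab}; see \cite[Sections~13.8 and~13.9]{Carter}. This degree is divisible by $p$ and by one of $\ell_1,\ell_2$. By \cite[Theorems~2.4 and~2.5]{Malle08}, unipotent characters extend to their inertia groups in $\Aut(S)$. Moreover, they are $\Aut(S)$-invariant except in types $\mathrm{D}_n$, $\mathrm{B}_2$, $\mathrm{G}_2$ and $\mathrm{F}_4$. In types $\mathrm{D}_4$, $\mathrm{B}_2$, $\mathrm{G}_2$ and $\mathrm{F}_4$, our $\alpha$ is the only unipotent character of its degree, so it is invariant. In type $\mathrm{D}_n$ with $n\ge5$, it is the only constituent of its degree in the rank three permutation character on singular points. That permutation character is $\Aut(S)$-invariant, so $\alpha$ is invariant too.

The theorem now follows from Lemma~\ref{count}(2).
\end{proof}

\section{Alternating composition factors}\label{sec4}

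Throughout this section, $n$ is larger than a suitable absolute constant, and $G$ is a group with a composition factor $\Alt(n)$.

For a partition $\nu$ of $r$, let $f(\nu)$ be the degree of the corresponding character of $\Sym(r)$. If $\nu$ is not self-conjugate, this character restricts irreducibly to $\Alt(r)$. Otherwise its restriction is a sum of two irreducible characters of degree $f(\nu)/2$. The hook formula shows that a prime $q$ with $r/2<q\le r$ divides $f(\nu)$ if and only if $\nu$ has no hook of length $q$.

By Macdonald's theorem \cite{Macdonald}, if $r=\sum_i2^{a_i}$ in binary, then $\Sym(r)$ has exactly $2^{\sum a_i}$ irreducible characters of odd degree. For $r\le n$, this number is at most
\[
E=2^{(\log_2n)^2}.
\]

Let $t$ be the largest multiple of $8$ not exceeding $n^{1/4}$. By the prime number theorem and the pigeonhole principle, for each $a\in\{1,2,3,4\}$ we can choose an integer $b_a$ and a set $\PP_a$ of $t$ primes with
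\[
\PP_a\subseteq(b_a,\,b_a+\sqrt n\,]\subseteq\Bigl(\frac{(9+2a)n}{20},\ \frac{(10+2a)n}{20}\Bigr].
\]
All these primes exceed $n/2$. If $a<a'$, then every prime in $\PP_{a'}$ exceeds $b_a+\sqrt n+n/20$.

We first prescribe which primes in $\PP_a$ divide a degree.

\begin{lemma}\label{patterns}
Let $b_a+n/20\le r\le n$ and $X\subseteq\PP_a$. Then there is a partition $\nu=\nu(a,r,X)$ of $r$, not self-conjugate, such that the primes in $\PP_a$ dividing $f(\nu)$ are exactly those in $X$.
\end{lemma}

\begin{proof}
Write $b=b_a$, and list $\PP_a-X$ as $x_1>\cdots>x_s$. Put
\[
c_{i+1}=x_i-b+i+1\quad(1\le i\le s),\qquad c_i=1\quad(s+1<i\le b),
\]
and let $c_1=r-(c_2+\cdots+c_b)$. Then $c_2\ge\cdots\ge c_b\ge1$ and $c_2\le\sqrt n+2$. Also
\[
c_1\ge n/20-t(\sqrt n+t)>\sqrt n+2.
\]
Hence $c_1,\dots,c_b$ are the column lengths of a partition $\nu$ of $r$. Its first row has length $b$, and $c_1\le r-b+1<b$. So $\nu$ is not self-conjugate.

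The hook at the cell $(1,i)$ has length $b-i+c_i$. This exceeds $b+\sqrt n$ for $i=1$, equals $x_{i-1}$ for $2\le i\le s+1$, and is at most $b$ for larger $i$. A hook outside the first row has length at most $r-b<b$. Thus the hook lengths lying in $\PP_a$ are exactly $x_1,\dots,x_s$, and the result follows.
\end{proof}

Call $\PP_a$ \emph{sparse for $d$} if at most $3t/4$ of its members divide $d$. Let $D_0$ be the set of odd $d\in\cd(G)$ for which at least two of the four sets $\PP_a$ are sparse. The next lemma takes the place of Lemma~\ref{alternative}.

\begin{lemma}\label{replace}
For each $d\in D_0$ there are $a\in\{1,2,3\}$, an integer $r$ with $b_a+n/20\le r\le n$, an odd degree $f\in\cd(\Sym(r))$ and an integer $u\ge1$ such that:
\begin{enumerate}
\item[$(1)$] $\PP_a$ is sparse for $d$, and $f^u$ divides $d$;
\item[$(2)$] $(d/f^u)\,f(\nu)^u\in\cd(G)$ for every partition $\nu$ of $r$ that is not self-conjugate and has $f(\nu)$ even.
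\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP_a$ and $\PP_{a'}$ be sparse for $d$, with $a<a'$. Choose $q\in\PP_a$ and $q'\in\PP_{a'}$ not dividing $d$. Let $M/K=S_1\times\cdots\times S_m$ be a chief factor of $G$ with $S_i\cong\Alt(n)$. Take $\chi\in\Irr(G)$ of degree $d$ and an irreducible constituent $\varphi$ of $\chi_K$. Put $T=I_G(\varphi)$, and write $\chi=\psi^G$ with $\psi\in\Irr(T|\varphi)$.

\smallskip
{\bf Claim~1.} There is $L\unlhd T$ containing $K$ such that $L/K$ is a nontrivial direct product of copies of $\Alt(r)$, where $q'\le r\le n$.

Put $J_i=S_i\cap(T/K)$. Since $S_i$ is subnormal in $G/K$, the index $|S_i:J_i|$ divides $|G:T|$ and so is prime to $qq'$. In the natural action of $S_i$, the group $J_i$ therefore contains a $q$-cycle and a $q'$-cycle. It has a unique orbit $\Omega_i$ of length greater than $n/2$. This orbit contains the supports of all such cycles in $J_i$, so $|\Omega_i|\ge q'\ge q+3$.

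A transitive group containing a cycle of prime length greater than half its degree is primitive. By Jordan's theorem \cite[Theorem~13.9]{Wielandt}, the group induced by $J_i$ on $\Omega_i$ contains $\Alt(\Omega_i)$. Let $L_i$ be generated by the elements of order $q$ in $J_i$. These are $q$-cycles, so $L_i$ fixes all points outside $\Omega_i$. As $1\ne L_i\unlhd J_i$, we obtain $L_i=\Alt(\Omega_i)$.

The group $T$ permutes the $J_i$, and hence the $L_i$. We take $L/K$ to be the product of the $T$-conjugates of $L_1$. Note that $r=|\Omega_1|\ge b_a+n/20$.

\smallskip
{\bf Claim~2.} The character $\varphi$ has a $T$-invariant extension $\hat\varphi\in\Irr(L)$.

Let $\mu$ be an irreducible constituent of $\psi_L$. The cohomology class attached to $\varphi$ in the Schur multiplier of $L/K$ has order dividing $\mu(1)/\varphi(1)$, which is odd. This multiplier is a $2$-group, so $\varphi$ extends to $L$. The extension is unique because $L/K$ is perfect, and it is therefore $T$-invariant.

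\smallskip
By Gallagher's theorem, $\mu=\hat\varphi\cdot\prod_i\eta_i$, where $\eta_i\in\Irr(L_i)$ and the product runs over the factors of $L/K$. The number $\prod_i\eta_i(1)$ divides $d$. In particular, every $\eta_i(1)$ is odd.

\smallskip
{\bf Claim~3.} The character $\eta_1$ extends to $\Aut(L_1)=\Sym(r)$.

Otherwise $2\eta_1(1)=f(\lambda)$ for a self-conjugate partition $\lambda$ of $r$. At least $t/4\ge2$ primes in $\PP_a$ do not divide $d$, so $\lambda$ has two hooks of length greater than $r/2$. An off-diagonal hook of $\lambda$ shares at most one cell with its mirror image, and neither contains the cell $(1,1)$. So its length is at most $r/2$. The diagonal hooks are pairwise disjoint, so at most one of them is longer than $r/2$. This is a contradiction.

\smallskip
{\bf The new degrees.}

Since $\eta_1$ is invariant under all automorphisms of $\Alt(r)$, it defines a character of each factor of $L/K$. Write $L/K=A\times B$, where $A$ is the product of those factors on which $\eta_i$ is this character. Let $u$ be their number, and put $f=\eta_1(1)$. Then (1) holds, and
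\[
\mu=\hat\varphi\cdot(\theta\times\beta),\qquad\theta=\eta_1\times\cdots\times\eta_1\in\Irr(A),\quad\beta\in\Irr(B).
\]

Let $\nu$ be as in (2), and let $\eta'\in\Irr(\Alt(r))$ be the corresponding character. Put $\theta'=\eta'\times\cdots\times\eta'\in\Irr(A)$ and $\mu'=\hat\varphi\cdot(\theta'\times\beta)$. The factors of $\beta$ differ from $\eta_1$ by the definition of $A$. They differ from $\eta'$ because they have odd degree. It follows that $\mu$ and $\mu'$ have the same inertia group $U$ in $T$, consisting of the elements that normalize $A$ and fix $\beta$.

Write $\psi=\xi^T$ with $\xi\in\Irr(U|\mu)$. By Lemma~\ref{extension}(2), the characters $\theta\times1_B$ and $\theta'\times1_B$ have extensions $\tau$ and $\tau'$ in $\Irr(U/K)$. Apply Lemma~\ref{product} twice to the $U$-invariant character $\hat\varphi\cdot(1_A\times\beta)$ of $L$. The first application gives $\xi=\zeta\tau$ for some $\zeta\in\Irr(U)$ lying over this character. The second gives $\zeta\tau'\in\Irr(U|\mu')$.

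By the Clifford correspondence, $\zeta\tau'$ induces irreducibly to $T$. The induced character lies over $\varphi$, so it induces irreducibly to $G$. The resulting degree is $d\,\tau'(1)/\tau(1)=(d/f^u)f(\nu)^u$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{alt}
If $n$ is sufficiently large and $G$ has a composition factor $\Alt(n)$, then $|\cd(G)|\le3\kappa(G)$.
\end{theorem}

\begin{proof}
A degree outside $D_0$ is either even or divisible by more than $9t/4$ of the $4t$ primes in $\PP_1\cup\cdots\cup\PP_4$. Hence
\begin{equation}\label{outside}
|\cd(G)-D_0|\le\kappa(G)+\frac{4t\,\kappa(G)}{9t/4}=\frac{25}{9}\kappa(G).
\end{equation}
It remains to show that $D_0$ is small.

For each $d\in D_0$, fix $a,r,f,u$ as in Lemma~\ref{replace}, and call $(a,r,f)$ the \emph{type} of $d$. There are at most $3nE$ types. Fix also the partitions $\nu(a,r,X)$ of Lemma~\ref{patterns}.

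Let $V$ be the set of pairs $(d,X)$ such that $d\in D_0$, the set $X\subseteq\PP_a$ has size $t/8$, and $f(\nu(a,r,X))$ is even. Here $(a,r,f)$ is the type of $d$. For fixed $d$, different sets $X$ give different partitions, and at most $E$ of these have odd degree. Therefore
\[
|V|\ge|D_0|\left(\binom{t}{t/8}-E\right)\ge\frac12|D_0|\binom{t}{t/8}.
\]
By Lemma~\ref{replace}, each pair in $V$ determines a degree
\[
F(d,X)=(d/f^u)\,f(\nu(a,r,X))^u\in\cd(G).
\]
Join two distinct pairs when they determine the same degree. An independent set in this graph has at most $|\cd(G)|$ elements.

To bound the vertex degrees, fix $g\in\cd(G)$ and a type $(a,r,f)$. Let $R$ be the set of primes in $\PP_a$ that divide $g$. Suppose that $F(d,X)=g$ for some $d$ of this type. Then $X\subseteq R$. Every prime in $R-X$ divides $d$, so $|R|\le t/8+3t/4=7t/8$. Thus there are at most $\binom{7t/8}{t/8}$ possibilities for $X$.

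The set $X$ determines $\nu=\nu(a,r,X)$. Since $d/f^u$ is an odd integer and $f(\nu)$ is even, the $2$-part of $g$ then determines $u$, and this in turn determines $d$. So every vertex has degree less than $3nE\binom{7t/8}{t/8}$.

Lemma~\ref{graph} now gives
\[
|D_0|\le6nE\,\binom{7t/8}{t/8}\binom{t}{t/8}^{-1}|\cd(G)|\le6nE\left(\frac78\right)^{t/8}|\cd(G)|.
\]
We have $t>n^{1/4}-8$, whereas $\log(nE)=O(\log^2n)$. Hence $|D_0|\le|\cd(G)|/27$ for large $n$. By \eqref{outside}, we conclude that $|\cd(G)|\le\frac{75}{26}\kappa(G)\le3\kappa(G)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~B]
Part (1) is Proposition~\ref{psl2}. By the classification, Theorems~\ref{lie} and~\ref{alt} cover all but finitely many of the other nonabelian simple groups. Take $n_0$ to be the largest order of a group that is not covered.
\end{proof}

\begin{proof}[\bf Proof of Theorem~A]
Let $S$ be a nonabelian composition factor of $G$. If $|S|>n_0$, then $|\cd(G)|\le4\kappa(G)$ by Theorem~B. Otherwise Corollary~\ref{small} applies. So we may take $C$ to be the largest value of $|\pi(S)|+1$ over the nonabelian simple groups of order at most $n_0$. This value is at least $4$.
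\end{proof}

\section{Examples}\label{sec5}

Let $S=\SL_2(q)$ with $q=2^f\ge4$. Then $\cd(S)=\{1,q-1,q,q+1\}$ and $\kappa(S)=1$. So the bound in Theorem~B(1) is attained for composition factors of arbitrarily large order.

\medskip
The prime supplied by Theorem~A cannot always be taken to be $2$. With $S$ as above, let $f$ be odd and $G=\Aut(S)$. Then $q$ is the only even degree of $G$. For each divisor $j>1$ of $f$, a linear character of order $2^j-1$ of the split torus gives a character of $S$ of degree $q+1$ whose $G$-orbit has length $j$. As $G/S$ is cyclic, $(q+1)j\in\cd(G)$. Hence the proportion of even degrees can be arbitrarily small.

\medskip
The ratio $|\cd(G)|/\kappa(G)$ can equal $3$ for nonsolvable groups with $\kappa(G)$ arbitrarily large. By Dirichlet's theorem, we can choose distinct primes $r_1,p_1,\dots,r_s,p_s$, all greater than $5$, with $r_i\mid p_i-1$. Let $H_i$ be the extension of an extraspecial group of order $p_i^3$ and exponent $p_i$ by an automorphism of order $r_i$ whose fixed subgroup is the center. Then $\cd(H_i)=\{1,r_i,p_i\}$. The group $G=\Alt(5)\times H_1\times\cdots\times H_s$ has $4\cdot3^s$ degrees, and $\kappa(G)=4\cdot3^{s-1}$.

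\medskip
We expect that the finitely many simple groups left out of Theorem~B give nothing worse than $\SL_2(2^f)$.

\begin{conjecture}
Every finite nonsolvable group $G$ satisfies $|\cd(G)|\le4\kappa(G)$.
\end{conjecture}

By Theorem~B, every nonabelian composition factor of a counterexample would belong to a fixed finite list.

\begin{thebibliography}{99}

\bibitem{Benjamin} D. Benjamin, Coprimeness among irreducible character degrees of finite solvable groups, Proc. Amer. Math. Soc. 125 (1997), 2831--2837.

\bibitem{Carter81} R. W. Carter, Centralizers of semisimple elements in the finite classical groups, Proc. London Math. Soc. (3) 42 (1981), 1--41.

\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Deriziotis} D. I. Deriziotis, \emph{Conjugacy Classes and Centralizers of Semisimple Elements in Finite Groups of Lie Type}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen 11, 1984.

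\bibitem{DL} D. I. Deriziotis and M. W. Liebeck, Centralizers of semisimple elements in finite twisted groups of Lie type, J. London Math. Soc. (2) 31 (1985), 48--54.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem{FS} P. Fong and B. Srinivasan, The blocks of finite classical groups, J. Reine Angew. Math. 396 (1989), 122--191.

\bibitem{GGLT} M. Ghaffarzadeh, M. Ghasemi, M. L. Lewis and H. P. Tong-Viet, Nonsolvable groups with no prime dividing four character degrees, Algebr. Represent. Theory 20 (2017), 547--567.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{LW} M. L. Lewis and D. L. White, Nonsolvable groups with no prime dividing three character degrees, J. Algebra 336 (2011), 158--183.

\bibitem{Macdonald} I. G. Macdonald, On the degrees of the irreducible representations of symmetric groups, Bull. London Math. Soc. 3 (1971), 189--192.

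\bibitem{Malle07} G. Malle, Height $0$ characters of finite groups of Lie type, Represent. Theory 11 (2007), 192--220.

\bibitem{Malle08} G. Malle, Extensions of unipotent characters and the inductive McKay condition, J. Algebra 320 (2008), 2963--2980.

\bibitem{MSW} G. Malle, J. Saxl and T. Weigel, Generation of classical groups, Geom. Dedicata 49 (1994), 85--116.

\bibitem{Mattarei} S. Mattarei, On character tables of wreath products, J. Algebra 175 (1995), 157--178.

\bibitem{McVey} J. K. McVey, Prime divisibility among degrees of solvable groups, Comm. Algebra 32 (2004), 3391--3402.

\bibitem{Moreto} A. Moret\'o, Complex group algebras of finite groups: Brauer's Problem 1, Adv. Math. 208 (2007), 236--248.

\bibitem{MT} A. Moret\'o and P. H. Tiep, Prime divisors of character degrees, J. Group Theory 11 (2008), 341--356.

\bibitem{Seitz} G. M. Seitz, Flag-transitive subgroups of Chevalley groups, Ann. of Math. (2) 97 (1973), 27--56.

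\bibitem{SW} J. Shareshian and R. Woodroofe, Divisibility of binomial coefficients and generation of alternating groups, Pacific J. Math. 292 (2018), 223--238.

\bibitem{TVtri} H. P. Tong-Viet, Groups whose prime graphs have no triangles, J. Algebra 378 (2013), 196--206.

\bibitem{TVreg} H. P. Tong-Viet, Finite groups whose prime graphs are regular, J. Algebra 397 (2014), 18--31.

\bibitem{Wielandt} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
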